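# Coherent sheaves on generic hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbitsky proved that the category of coherent sheaves on a generic K3 surface or complex torus does not depend on the complex structure. We prove this for irreducible holomorphic symplectic manifolds of every dimension with $b_2\ge5$, which includes all known deformation types. The equivalence is $\mathbb C$-linear and preserves tensor products. We also allow nonzero Néron–Severi lattices.

## 1. Results

An *IHS manifold* is a simply connected compact Kähler manifold $X$ whose holomorphic 2-forms are the multiples of one symplectic form. Write $q$ for its Beauville–Bogomolov–Fujiki form, $\rho(X)$ for the rank of $NS(X)$, and $\operatorname{Coh}(X)$ for its category of coherent analytic sheaves.

**Previous results.** Verbitsky [V1] proved that $\operatorname{Coh}(X)\simeq\operatorname{Coh}(X')$ for K3 surfaces of Picard rank zero, and for generic tori of the same even dimension. He extended this to generic tori of every dimension at least three in [V2].

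On IHS manifolds of dimension greater than two, the results I know cover only parts of the category. Polystable reflexive sheaves can be transported along twistor lines [V4]. Hyperholomorphic vector bundles have constant cohomology along these lines [V3] and formal deformation algebras [MO]. Even the constancy of cohomology is recorded in [MMV, §1.1] as known only for locally free sheaves.

**Definition.** An IHS manifold $X$ is *generic* if:

- **(G1)** some Kähler class is orthogonal to $NS(X)$;
- **(G2)** every rational Hodge class on $X$ stays Hodge on all small deformations on which $NS(X)$ stays Hodge.

The Mumford–Tate generic manifolds of [V1, §4] are generic, with $NS=0$. In particular, a very general deformation of any IHS manifold is generic.

**Theorem 1.** *Let $X,X'$ be generic IHS manifolds with $b_2(X)-\rho(X)\ge5$. Suppose that some parallel transport operator $H^2(X',\mathbb Z)\to H^2(X,\mathbb Z)$ maps $NS(X')$ onto $NS(X)$. Then there is a $\mathbb C$-linear symmetric monoidal equivalence*
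$$(\operatorname{Coh}(X),\otimes)\simeq(\operatorname{Coh}(X'),\otimes).$$

**Corollary 2.**

(a) *Such an equivalence exists for any two deformation equivalent Mumford–Tate generic IHS manifolds with $b_2\ge5$. This covers the types $K3^{[n]}$, generalized Kummer, OG6 and OG10.*

(b) *For K3 surfaces without curves and with $\rho\le10$, such an equivalence exists if and only if their Néron–Severi lattices are isometric.*

*Proof.* Part (a) is the case $NS=0$.

On a K3 surface without curves, $NS$ is negative definite and the Kähler cone is the positive cone. So the surface is generic. For $\rho\le10$, an isometry of Néron–Severi lattices extends to $H^2$ [Ni, Theorem 1.14.4]. Up to sign, the extension is a parallel transport operator, so Theorem 1 applies. Conversely, a linear monoidal equivalence identifies the Picard groups. It preserves their quadratic forms because $\dim\operatorname{Ext}^1(\mathcal O,L)=-2-L^2/2$ for nontrivial $L$. ∎

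The equivalence in Theorem 1 is not canonical. The case $b_2-\rho\le4$ is not treated.

**Method.** We do not transport the whole category along twistor lines. We transport only its building blocks, and deduce that all sheaves lie in countably many intrinsically defined families with compactifiable parameter spaces. Density of monodromy orbits then shows that the two categories satisfy the same first-order statements. A back-and-forth argument produces the equivalence.

The use of constructibility and saturation comes from Zilber's model theory of compact complex spaces; see [MP]. Orbit density was applied to the rigidity of a particular hyperholomorphic sheaf in [MMV].

## 2. A general criterion

### 2.1. Families

Let $p:\mathcal X\to B$ be a proper holomorphic submersion with connected fibres $X_b$. The base is a ball with centre $0$, possibly a point. Each construction below may shrink $B$ around $0$ finitely many times.

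A *constructible set* is a finite Boolean combination of closed analytic subsets. By the Chevalley–Remmert theorem [Ło], proper holomorphic images of constructible sets are constructible.

A *chart* is a reduced complex space $S$, proper over $B$, with an effective Cartier divisor $\Delta_S$, possibly empty. Put $S^\circ=S\setminus\Delta_S$. A map of charts $g:U\to S$ is a holomorphic map over $B$ with $g(U^\circ)\subset S^\circ$. We say that it *covers* $g(U^\circ)$.

Every constructible subset of a space proper over $B$ is covered in this way by a chart. Indeed, write it as a finite union of sets $V\setminus V'$ with $V'\subset V$ analytic, and blow up each $V$ along $V'$.

A *family* on $S$ is a coherent sheaf $\mathcal F$ on $\mathcal X\times_BS$. Its restrictions to the fibres are denoted $F_s$, for $s\in S^\circ$. A *morphism of families* is a morphism $\mathcal F\to\mathcal G(k\Delta_S)$ for some $k\ge 0$. It induces morphisms $F_s\to G_s$. Morphisms of families can be added, composed, tensored and pulled back along maps of charts, compatibly with taking fibres.

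We use generic flatness and base change [Fr, BPS] in the following form. Given $\mathcal F,\mathcal G$, there is a dense Zariski open $S'\subset S^\circ$ over which:

- $\mathcal F$, $\mathcal G$ and all $\mathcal Ext^i(\mathcal F,\mathcal O)$ are flat;
- the coherent sheaves $\mathcal Ext^i_p(\mathcal F,\mathcal G)$, $i=0,1$, are locally free;
- these Ext sheaves commute with base change.

The set $S^\circ\setminus S'$ is covered by a chart of smaller dimension. By induction on dimension, the next lemma therefore only needs proof over such an open set $S'$.

**Lemma 3.** *Let $\mathcal F,\mathcal G$ be families on a chart $S$.*

(a) *For a morphism $f$ between them, the set $\{s:f_s=0\}$ is constructible. On a chart covering $S^\circ$, there are families with fibres $\ker f_s$, $\operatorname{coker}f_s$ and $\mathcal Ext^i(F_s,\mathcal O)$.*

(b) *There are a chart $g:U\to S$ and a morphism $f$ between the pulled-back families such that every pair $(s,\,F_s\to G_s)$ has the form $(g(u),f_u)$.*

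(c) *There are a chart $U\to S$ and a family on it whose fibres are, up to isomorphism, exactly the middle terms of the extensions*
$$0\to G_s\to E\to F_s\to0\qquad\text{with }\operatorname{Hom}(F_s,G_s)=0.$$

*Proof.* (a) Shrink $S'$ so that $\operatorname{coker}f$ is also flat. The kernel and image of $f$ then commute with taking fibres. In particular, $f_s\ne0$ exactly on the projection of the support of $\operatorname{im}f$. The assertion about Ext is base change.

(b) Write $\mathcal H(*\Delta)=\varinjlim\mathcal H(k\Delta)$. A map of coherent sheaves that is bijective off $\Delta$ becomes bijective after this operation. By compactness of the central fibre, every section of $\mathcal H(*\Delta)$ comes from some $\mathcal H(k\Delta)$ after shrinking $B$.

Let $\mathcal H$ be coherent on $S$ and locally free on $S'$. The total space of $\mathcal H|_{S'}$ is Zariski open in the space $\mathbb P(\mathcal H^\vee\oplus\mathcal O)$ of rank one quotients. Blow up its complement to obtain a chart $g:U\to S$. The universal quotient extends the tautological section on $U^\circ$ to a section of
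$$(g^*\mathcal H^\vee)^\vee(*\Delta_U)=g^*\mathcal H(*\Delta_U).$$
For $\mathcal H=p_*\mathcal Hom(\mathcal F,\mathcal G)$, this section gives $f$.

(c) By (a) and (b), the locus where $\operatorname{Hom}(F_s,G_s)=0$ is constructible. So we may assume it is all of $S^\circ$. Apply the preceding construction to $\mathcal H=\mathcal Ext^1_p(\mathcal F,\mathcal G)$. Let $\mathcal G'$ be $g^*\mathcal G$ modulo its sections supported over $\Delta_U$. The natural maps of coherent sheaves
$$g^*\mathcal H\longrightarrow\mathcal Ext^1_p(Lg^*\mathcal F,\mathcal G')\longleftarrow\mathcal Ext^1_p(g^*\mathcal F,\mathcal G')$$
are bijective over $U^\circ$. Thus the tautological section extends to a section of $\mathcal Ext^1_p(g^*\mathcal F,\mathcal G'(k\Delta_U))$.

The sheaf $p_*\mathcal Hom(g^*\mathcal F,\mathcal G'(k\Delta_U))$ vanishes on $U^\circ$ and has no sections supported on $\Delta_U$. Hence it is zero. By the Leray spectral sequence, our section comes from a global extension. By flatness over $U^\circ$, this extension restricts at $u$ to the extension with class $u$. ∎

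### 2.2. Sorts

Fix compact manifolds $X,X'$ and subsets $\Sigma_X,\Sigma_{X'}\subset B$ over which the fibres are isomorphic to $X$ and $X'$, respectively. Put $\Sigma=\Sigma_X\cup\Sigma_{X'}$. Call a subset of $B$ *thick* if its germ at $0$ lies in no proper analytic germ.

A *sort* $\mathcal K$ assigns a class of coherent sheaves to each manifold isomorphic to $X$ or $X'$. It must be invariant under isomorphisms of sheaves and of manifolds. It is *parametrized* if, after shrinking $B$, there is a family on a chart $S$ such that, up to isomorphism,
$$\mathcal K(X_b)=\{F_s:s\in S^\circ\text{ lies over }b\}\qquad\text{for every }b\in\Sigma.$$
The shrinking may depend on the sort.

**Theorem 4.** *Suppose that $\Sigma_X$ and $\Sigma_{X'}$ are thick, and that countably many parametrized sorts together contain all coherent sheaves on $X$ and $X'$. Then $\operatorname{Coh}(X)$ and $\operatorname{Coh}(X')$ are equivalent as $\mathbb C$-linear symmetric monoidal categories.*

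*Proof.* **Step 1: formulas.** We use two kinds of variables. An *object variable* carries one of the given sorts and ranges over sheaves of that sort. A *word* is a finite sequence of object variables and stands for their tensor product. The empty word stands for $\mathcal O$. An *arrow variable* has a source word and a target word, and ranges over morphisms between them. Arrow variables from the empty word to itself range over $\operatorname{End}(\mathcal O)=\mathbb C$; call them *scalar variables*.

Terms are built from arrow variables, identities and permutations of tensor factors, using composition, tensor product and $\mathbb C$-linear combinations. Formulas are built from equations between terms, using Boolean operations and quantifiers. An object variable may be quantified only if it occurs in the source or target of no free arrow variable. There is no equality between objects, so truth is invariant under isomorphism.

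A *context* is a set of variables that contains the object variables occurring in the sources and targets of its arrow variables. An *assignment* gives values to the variables of a context.

**Step 2: constructibility.** Substitute families and morphisms of families on a chart $S$ for the free variables of a formula $\varphi$. We claim that there is a constructible $C\subset S^\circ$ such that, for $s$ lying over $\Sigma$, the formula holds at $s$ if and only if $s\in C$.

Induct on the formula. Equations are handled by Lemma 3(a), and Boolean operations are immediate. For an existential quantifier on an arrow, pass to the chart in Lemma 3(b). For one on an object, pass to a chart covering $S^\circ\times_BS_{\mathcal K}^\circ$, where $S_{\mathcal K}$ parametrizes its sort. In both cases, apply the induction hypothesis and then Chevalley–Remmert.

Now take $S=B$. A constructible subset of $B$, or else its complement, lies in a proper analytic subset. Thickness therefore gives:

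**(A)** $X$ and $X'$ satisfy the same formulas without free variables.

Each sort is also parametrized for the family $X\to\{\mathrm{pt}\}$: restrict its family to a point of $\Sigma_X$ close enough to $0$. The same holds for $X'$. So the constructibility claim applies over a point. Using the chart $\mathbb P^k\supset\mathbb C^k$ and Chow's theorem, we get:

**(B)** If all free variables except $k$ scalar variables have been assigned, a formula defines a Boolean combination of algebraic subsets of $\mathbb C^k$.

**Step 3: saturation.** Put $\mathfrak c=|\mathbb C|$. We prove:

**(C)** Fix an assignment on $X$ or $X'$, and fewer than $\mathfrak c$ formulas in its context and one new variable. If every finite subset of these formulas has a solution, then all of them have a common solution.

An object variable ranges over a family on a compact chart. An arrow variable ranges over a finite-dimensional vector space, which we compactify projectively. By Step 2, it suffices to consider fewer than $\mathfrak c$ constructible subsets $C_i$ of a compact complex space, with all finite intersections nonempty.

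Choose a minimal closed analytic subset $V$ meeting all these finite intersections. By minimality, $V$ is irreducible and each $C_i\cap V$ is Zariski dense in $V$. Hence each $V\setminus C_i$ lies in a proper analytic subset of $V$.

Fewer than $\mathfrak c$ proper analytic subsets cannot cover a polydisc. Indeed, each contains at most countably many slices $\{z_1=\text{const}\}$. So some slice lies in none of them, and we can induct on dimension. Applying this to a polydisc in the smooth locus of $V$ proves (C).

**Step 4: extending assignments.** For assignments $a$ on $X$ and $a'$ on $X'$ in the same context, write $a\equiv a'$ if they satisfy the same formulas. Suppose that $a\equiv a'$ and that the context has size less than $\mathfrak c$. Let $x$ be a value on $X$ for a new variable $y$. We find $x'$ with $(a,x)\equiv(a',x')$.

Consider the formulas $\varphi(a,y,z)$ with rational coefficients, where $z$ is a finite tuple of additional scalar variables. Up to renaming variables, there are fewer than $\mathfrak c$ of them. By (B), each $\varphi(a,x,z)$ is equivalent to a Boolean combination $\theta_\varphi(z)$ of polynomial equations with complex coefficients. Thus $x$ satisfies all the formulas
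$$\psi_\varphi(a,y):\qquad\forall z\,\bigl(\varphi(a,y,z)\leftrightarrow\theta_\varphi(z)\bigr).$$
Since $a\equiv a'$, any finitely many of the $\psi_\varphi(a',y)$ have a solution on $X'$. By (C), they have a common solution $x'$. Every formula with complex coefficients arises from some $\varphi$ by substituting numbers for $z$. Hence $(a,x)\equiv(a',x')$. The same argument works with $X$ and $X'$ exchanged.

**Step 5: the equivalence.** Each category has at most $\mathfrak c$ isomorphism classes, since these are covered by countably many charts. Enumerate the classes of both categories in a sequence of length $\mathfrak c$. By (A), the empty assignments are equivalent.

Proceed by transfinite induction, taking unions at limits. At stage $\alpha$, use Step 4 to add an object variable representing the $\alpha$-th class. Then, for every pair of words, add arrow variables whose values on $X$ form a basis of the corresponding Hom space. The context at this stage has size at most $\max(|\alpha|,\aleph_0)<\mathfrak c$, so Step 4 always applies.

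We obtain assignments $a\equiv a'$ that represent every object on both sides. Being a basis is expressed by a formula, so the chosen bases on $X$ correspond to bases on $X'$. This gives linear isomorphisms
$$\operatorname{Hom}_X(a(w),a(w'))\cong\operatorname{Hom}_{X'}(a'(w),a'(w'))$$
for all words $w,w'$. They preserve identities, composition, tensor products and symmetries, because the expansions of these in the bases are equations between terms. The category of words with these Hom spaces is therefore linearly and symmetric monoidally equivalent to both categories. ∎

## 3. The family used for Theorem 1

From now on, $X,X'$ are as in Theorem 1. Identify their second cohomology by the given operator, and put $N=NS(X)$ and $T=N^\perp$. By (G1), $N$ is negative definite. So $T$ has signature $(3,\operatorname{rk}T-3)$. The period domain $\Omega$ consists of the oriented positive planes in $T_{\mathbb R}$. Write $P(X)\in\Omega$ for the period of $X$.

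### 3.1. Consequences of genericity

A Kähler class $\omega\in T_{\mathbb R}$ on $X$ determines a hyperkähler metric and a twistor family over $\mathbb P^1$. The classes of its Kähler forms $\omega_\lambda$ fill a sphere in $W=P(X)\oplus\mathbb R\omega$. The group $SU(2)$ acts on the cohomology ring, preserves integration, and is transitive on this sphere.

By (G2), a Hodge class $\alpha$ stays Hodge on an open subset of the twistor line. It is therefore $SU(2)$-invariant. Consequently:

$$\int_X\alpha u^k\ \ (u\in W)\quad\text{depends only on }q(u),\text{ and vanishes for odd }k.\tag{1}$$

By [V5], every irreducible subvariety $Y\subset X$ is *trianalytic*, that is, analytic for all the complex structures $\lambda$. In particular, it has even dimension. By [V6], its normalization $\tilde Y$ is smooth, and $\tilde Y\to X$ is an immersion inducing a hyperkähler structure on $\tilde Y$. Since $X$ has no curves, its Kähler cone is its positive cone [Hu]. All of this also holds for $X'$.

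### 3.2. Thick orbits

We use two further theorems.

**Torelli theorem** (Verbitsky; see [Ma, Theorem 1.3]). A parallel transport operator between IHS manifolds that is a Hodge isometry and maps a Kähler class to a Kähler class is induced by an isomorphism.

**Orbit closures** ([V7, erratum, Theorem 2.5 and Proposition 2.7], using Ratner's theorem). Let $\operatorname{rk}T\ge5$, let $\Gamma\subset O(T)$ have finite index, and let $P\in\Omega$ be a plane that is not rational. If $P$ contains no nonzero rational vector, then $\Gamma P$ is dense. If $P$ contains a rational $v\ne0$, then $\overline{\Gamma P}$ contains $\Omega_v=\{P':v\in P'\}$. The set $\Omega_v$ is a totally real submanifold of real dimension $\dim_{\mathbb C}\Omega$.

Take for $\Gamma$ the monodromy operators acting trivially on $N$. This group has finite index in $O(T)$, because the monodromy group has finite index in $O(H^2(X,\mathbb Z))$ [Ma, V7]. Neither $P(X)$ nor $P(X')$ is rational, since the Picard rank is not maximal.

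A very general small deformation of $X$ preserving $N$ is generic, has Néron–Severi lattice $N$, and has no nonzero rational vector in its period. It suffices to compare both $X$ and $X'$ with this deformation. So **we may assume that $\Gamma P(X')$ is dense.**

Choose $H\in T$ such that $W=P(X)+\mathbb RH$ is a positive 3-space. If $P(X)$ contains a rational $v\ne0$, also require $H\perp v$. This is possible because rational vectors are dense in $v^\perp$.

Up to sign, the projection of $H$ to $P(X)^\perp$ is Kähler. Its twistor family has a fibre $X_0$ on which $H$ is Kähler, with period $W\cap H^\perp$. This plane contains $v$ when $v$ exists. Replace $H$ by a multiple that is very ample on $X_0$.

Let $\mathcal X\to B$ be the universal local deformation of $X_0$ preserving $N$. Identify $B$ with an open subset of $\Omega$, and write $P_b$ for the plane corresponding to $b$. Put
$$\Sigma_X=B\cap\Gamma P(X),\qquad\Sigma_{X'}=B\cap\Gamma P(X').$$
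Both sets are thick, by the orbit closure theorem. Their fibres are isomorphic to $X$ and $X'$ by Torelli, since the Kähler cones of $X$ and $X'$ are their positive cones.

Over $B_H=\{b:H\perp P_b\}$, the line bundle with class $H$ embeds the family in a fixed projective space $\mathbb P$, after shrinking $B$. We may also assume that the projection $H_b$ of $H$ to $P_b^\perp$ is Kähler on $X_b$ for every $b\in B$.

**Lemma 5.** *Let $B_1$ be a neighbourhood of $0$. For $b$ sufficiently close to $0$, let $Z\to\mathbb P^1$ be the twistor family of $(X_b,H_b)$. There is a disc $\mathbb D\subset\mathbb P^1$, embedded in $B_1$ by the period map, such that $Z|_{\mathbb D}\cong\mathcal X|_{\mathbb D}$. It contains $b$ and a point $b_0\in B_H$. After scaling the metric, $[\omega_{b_0}]=H$.*

*Proof.* The twistor line is the sphere of oriented planes in $W_b=P_b+\mathbb RH$. Let $b_0$ be the plane $W_b\cap H^\perp$, oriented so that it is close to $P_0$. It tends to $0$ with $b$. So a small disc $\mathbb D$ in the sphere contains $b$ and $b_0$ and lies in $B_1$.

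For $\lambda\in\mathbb D$, the class $[\omega_\lambda]$ is a positive multiple of $H_\lambda$. By Torelli, $Z_\lambda$ and $X_\lambda$ are isomorphic as marked manifolds. By universality, such isomorphisms extend locally in $\lambda$. They form a torsor under the automorphisms acting trivially on $H^2$, and these automorphisms form a local system [HT, Theorem 2.1]. The torsor is trivial on a disc. ∎

## 4. Building blocks

In this section, sheaves live on $X_b$ with $b\in\Sigma$. Chern characters of coherent sheaves are Hodge classes [Gr] and are locally constant in flat families. By (1),
$$\chi_F(t):=\int\operatorname{ch}(F)\operatorname{td}(X_b)e^{tH}=\int\operatorname{ch}(F)\operatorname{td}(X_b)e^{tu}$$
for any $u\in P_b$ with $q(u)=q(H)$. The second expression shows that **$\chi_F$ does not depend on the marking.** It is an even polynomial.

Let $d>0$ be even. For $\dim F\le d$, write
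$$\chi_F(t)=r(F)\,t^d/d!+e(F)\,t^{d-2}+\text{lower terms}.$$
The functions $r$ and $e$ are additive, with values in $\mathbb Z$ and $\mathbb Q$. By (1), we may also compute them using a Kähler class. Hence $r(F)>0$ if $\dim F=d$, while $r(F)=0$ and $e(F)\ge0$ if $\dim F<d$.

Put $F^D=\mathcal Ext^{\dim X-d}(F,\mathcal O)$. We use these standard local facts [HL, §1.1]:

- $F^{DD}$ is zero, or is pure of dimension $d$ and satisfies Serre's condition $S_2$.
- The map $F\to F^{DD}$ has kernel and cokernel of dimension less than $d$. It is injective if $F$ is pure of dimension $d$, and bijective if $F$ is also $S_2$.
- A morphism with kernel and cokernel of dimension at most $d-2$ induces an isomorphism on $(-)^{DD}$.

On $X_b$, dimension less than $d$ implies dimension at most $d-2$.

Call a pure $d$-dimensional sheaf *irreducible* if its quotient by any nonzero subsheaf has dimension less than $d$. Every $d$-dimensional sheaf has an irreducible quotient: take a pure quotient with minimal positive $r$.

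An *atom* is an irreducible $S_2$ sheaf of positive dimension. Its *type* is $(d,r,e)$. If $F$ is irreducible, then $F^{DD}$ is an atom. The atoms of each type form a sort, and there are countably many types.

**Lemma 6.** *Let $\mathcal C$ be a class of sheaves containing all atoms and all sheaves $\mathcal O/\mathfrak m_x^k$. Suppose it is closed under direct sums, kernels, cokernels, and extensions $0\to G\to E\to F\to0$ with $\operatorname{Hom}(F,G)=0$. Then $\mathcal C$ contains every coherent sheaf.*

*Proof.* A sheaf of finite length is the cokernel of a map between sums of sheaves $\mathcal O/\mathfrak m_x^k$. So it lies in $\mathcal C$.

Next we show closure under an arbitrary extension $0\to G\to E\to F\to0$. By Krull's intersection theorem, the subsheaves of finite colength in $G$ have zero intersection. Both $\operatorname{Hom}(F,G)$ and the largest finite length subsheaf of $G$ are finite-dimensional. Hence some $G'\subset G$ of finite colength satisfies $\operatorname{Hom}(F,G')=0$ and has no nonzero finite length subsheaf. It lies in $\mathcal C$, being the kernel of $G\to G/G'$.

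The sheaf $F'=E/G'$ is an extension of $F$ by $G/G'$, so $\operatorname{Hom}(F',G')=0$. Choose $K\subset F'$ of finite colength with $K\cap(G/G')=0$. Then $F'$ embeds in $F\oplus F'/K$ with cokernel of finite length, so $F'\in\mathcal C$. The extension $0\to G'\to E\to F'\to0$ now gives $E\in\mathcal C$.

Finally, induct on $d=\dim F$ and then on $r(F)$. For $d>0$, choose an irreducible quotient $F''$ of $F$. It is the kernel of a map from the atom $(F'')^{DD}$ to a sheaf of smaller dimension, so it lies in $\mathcal C$. The kernel of $F\to F''$ lies in $\mathcal C$ by induction. Hence $F\in\mathcal C$. ∎

## 5. Transporting atoms to projective fibres

We use the Maruyama–Langer boundedness theorem [La, Theorem 4.4] in the following form. Consider slope-semistable pure $d$-dimensional $S_2$ sheaves on $\mathbb P$. If the coefficients of $t^d$ and $t^{d-1}$ in their Hilbert polynomials are fixed, and the coefficient of $t^{d-2}$ is bounded below, then they form a bounded family.

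**Proposition 7.**

(a) *For fixed $d,r_0,e_0$, only finitely many types $(d,r,e)$ of atoms have $r\le r_0$ and $e\ge e_0$.*

(b) *For each type $(d,r,e)$ there is a finite set $\Pi$ of polynomials, each with leading term $rt^d/d!$ and constant term prime to $r$, with the following property. Let $b\in\Sigma$, let $Z$ and $b_0$ be as in Lemma 5, and let $A$ be an atom of this type on $X_b$. Then there is a coherent sheaf $\mathcal A$ on $Z$, flat over $\mathbb P^1$, such that $\mathcal A_b\subset A$ and $\mathcal A_{b_0}$ is $H$-stable with Hilbert polynomial in $\Pi$.*

*Proof.* **Step 1: a hyperholomorphic connection.** This step follows Verbitsky's argument in [V3, V4]. We repeat it because we only know invariance of the pushforwards of the Chern classes.

Since $A$ is irreducible, it is a torsion-free sheaf on a reduced irreducible subvariety $Y$. Let $\nu:\tilde Y\to X_b$ be the normalization map and put $E=(\nu^*A)^{\vee\vee}$. The map $A\to\nu_*E$ is generically bijective and both sheaves are pure and $S_2$. By §4 it is an isomorphism. The sheaf $E$ has no subsheaf of intermediate rank, so it is stable.

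By [BS], $E$ has a Hermite–Einstein metric with square-integrable curvature $\Theta$ away from $\operatorname{Sing}E$. This singular set has codimension at least three. Apply (1) to the Hodge classes $\nu_*c_1(E)$ and $\nu_*\operatorname{ch}_2(E)$. We find that $\deg E=0$ and that $\int_{\tilde Y}\operatorname{ch}_2(E)\omega_\lambda^{d-2}$ is independent of $\lambda$. In particular, $\Theta$ is primitive of type $(1,1)$, so it is pointwise orthogonal to every $\omega_\lambda$.

The integrable form $\operatorname{tr}(\Theta\wedge\Theta)$ is closed as a current. Indeed, its differential is a flat current of dimension $2d-5$ supported on a set of real dimension at most $2d-6$, and so vanishes [Fe, 4.1.20]. It represents the usual multiple of $\operatorname{ch}_2(E)$, because restriction to $\tilde Y\setminus\operatorname{Sing}E$ is injective on $H^4$.

The pointwise Hodge–Riemann relations give
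$$\int_{\tilde Y}\operatorname{tr}(\Theta\wedge\Theta)\,\omega_\lambda^{d-2}=(d-2)!\left(\|\Theta\|^2-2\|\Theta_\lambda^{2,0}+\Theta_\lambda^{0,2}\|^2\right).$$
The left side is independent of $\lambda$, and the last norm vanishes at $\lambda=b$. Hence $\Theta$ has type $(1,1)$ for every $\lambda$.

**Step 2: the twistor extension.** The set $R=\nu^{-1}\nu(\operatorname{Sing}E)$ is trianalytic of codimension at least three. So $R\times\mathbb P^1$ is analytic of codimension at least three in the twistor space $\tilde Z$ of $\tilde Y$. The connection defines a holomorphic bundle on its complement. A bundle extends across such a set as a reflexive coherent sheaf [Siu]; call the extension $\mathcal E$. It is flat over $\mathbb P^1$ with torsion-free fibres, and $\mathcal E_b^{\vee\vee}=E$. We also write $\nu$ for the finite map $\tilde Z\to Z$.

Let $\tilde Y_0$ be the fibre of $\tilde Z$ at $b_0$, and put $E_0=\mathcal E_{b_0}^{\vee\vee}$. Our metric is an admissible Hermite–Einstein metric on $E_0$. By [BS], $E_0$ is polystable and its endomorphisms are parallel. A nontrivial parallel idempotent would decompose $E$. Thus $E_0$ is stable.

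The map $\nu$ is an embedding outside a trianalytic set of codimension at least two. Hence $A_0=\nu_*E_0$ is a slope-stable $S_2$ sheaf on $X_{b_0}\subset\mathbb P$.

The quotients $A/\nu_*\mathcal E_b$ and $A_0/\nu_*\mathcal E_{b_0}$ have dimension at most $d-3$. By flatness, the Hilbert polynomial of $A_0$ agrees with $\chi_A$ in degrees at least $d-2$. The boundedness theorem now proves (a). It also shows that, for a fixed type, the sheaves $A_0$ form a bounded family.

**Step 3: bounding the actual fibre.** The sheaf $\mathcal E_{b_0}$ might not be reflexive. We show that $Q=E_0/\mathcal E_{b_0}$ has only finitely many possible Hilbert polynomials.

Let $\tau$ be a local coordinate vanishing at $b_0$. Put $\mathcal G=\mathcal E^\vee$ and $\mathcal N=\mathcal Ext^1(\mathcal G,\mathcal O_{\tilde Z})$. The inclusion $\mathcal G_{b_0}\subset E_0^\vee$ has cokernel of codimension at least three. It therefore induces isomorphisms on $\mathcal Ext^i(-,\mathcal O_{\tilde Y_0})$ for $i=0,1$. Apply $\mathcal Hom(\mathcal G,-)$ to
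$$0\to\mathcal O\xrightarrow{\ \tau\ }\mathcal O\to\mathcal O_{\tilde Y_0}\to0.$$
Since $\mathcal G$ is flat over $\mathbb P^1$, this gives
$$Q\cong\ker(\tau|_{\mathcal N}),\qquad\mathcal N/\tau\mathcal N\hookrightarrow C:=\mathcal Ext^1(E_0^\vee,\mathcal O_{\tilde Y_0}).$$

Let $\mathcal T\subset\mathcal N$ be the $\tau$-power torsion subsheaf. Then $Q=\ker(\tau|_{\mathcal T})$, and $\mathcal T/\tau\mathcal T$ embeds in $C$. The kernel and cokernel of $\tau$ on $\mathcal T$ have the same Hilbert polynomial. Indeed, their difference is additive in $\mathcal T$ and vanishes on sheaves killed by $\tau$. So, with $C'=C/(\mathcal T/\tau\mathcal T)$, the sheaf $Q\oplus C'$ is a quotient of $E_0\oplus C$ with the same Hilbert polynomial as $C$.

Put $m=\dim\mathbb P-d$. The canonical bundle of $\tilde Y_0$ is trivial, so duality for the finite map $\tilde Y_0\to\mathbb P$ gives
$$\nu_*C\cong\mathcal Ext^{m+1}_{\mathbb P}\bigl(\mathcal Ext^m_{\mathbb P}(A_0,K_{\mathbb P}),K_{\mathbb P}\bigr).$$
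By generic base change, these sheaves form a bounded family. Quotients of a bounded family with finitely many Hilbert polynomials are bounded, by the existence of Quot schemes. So the sheaves $\nu_*(Q\oplus C')$ are bounded.

Their direct summands $\nu_*Q$ have uniformly bounded regularity, and a bounded number of sections in each twist. Hence they have finitely many Hilbert polynomials. The same then holds for the sheaves $\nu_*\mathcal E_{b_0}$.

**Step 4: coprimality.** Choose $0\le k<r$ such that the Euler characteristic of $\mathcal E_{b_0}$ minus $k$ is prime to $r$. Choose distinct points $y_1,\dots,y_k\in\tilde Y\setminus R$ over the smooth locus of $Y$. The bundle $\mathcal E$ is trivial on each line $\{y_i\}\times\mathbb P^1$. So there is a surjection
$$\nu_*\mathcal E\longrightarrow\bigoplus_i\mathcal O_{\{\nu(y_i)\}\times\mathbb P^1}.$$
Its kernel $\mathcal A$ is flat, and $\mathcal A_b\subset A$. The subsheaf $\mathcal A_{b_0}\subset A_0$ has quotient of dimension at most $d-2$, so it is slope-stable. Its Hilbert polynomial has the required properties. ∎

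## 6. Parametrizing atoms

**Lemma 8.** *Fix a type $(d,r,e)$. After shrinking $B$, there is a flat family $\mathcal F$ on a reduced space $S$ proper over $B$, with $\dim F_s\le d$, such that every atom of this type on $X_b$, $b\in\Sigma$, is isomorphic to $F_s^{DD}$ for some $s$ over $b$.*

*Proof.* We use two moduli spaces.

- The sheafified functor of flat families of simple sheaves on the fibres of $\mathcal X/B$ is represented by a complex space $\operatorname{Spl}\to B$, possibly non-Hausdorff [KO].
- Over $B_H$, semistable sheaves with a fixed Hilbert polynomial have a proper relative moduli space, with local universal families on its stable locus [Sim, Theorem 1.21]. Here we apply Simpson's theorem over the Hilbert scheme of $\mathbb P$ and pull back to $B_H$.

**A proper open subset of $\operatorname{Spl}$.** Fix $\chi\in\Pi$. Semistable sheaves with Hilbert polynomial $\chi$ are stable. Indeed, a subsheaf of multiplicity $r'$ with proportional Hilbert polynomial has Euler characteristic $r'\chi(0)/r$. This is an integer only if $r\mid r'$.

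The stable sheaves on $X_0$ with polynomial $\chi$ therefore form a compact open subset $M_0$ of the fibre $\operatorname{Spl}_0$. Distinct points $F,G\in M_0$ satisfy $\operatorname{Hom}(F,G)=0$. By semicontinuity, they have disjoint neighbourhoods in $\operatorname{Spl}$.

Since $\operatorname{Spl}$ is locally Hausdorff, every point of $M_0\times M_0$ has a neighbourhood containing no inseparable pair of distinct points. By compactness, $M_0$ has a Hausdorff open neighbourhood $V$. Shrink $V$ so that its central fibre is $M_0$, and so that all its sheaves have dimension at most $d$ and satisfy $\int\operatorname{ch}(F)\operatorname{td}\,e^{tH}=\chi(t)$.

Choose a relatively compact open $\mathcal M\subset V$ containing $M_0$. Its boundary is compact and misses the central fibre. After shrinking $B$, the map $\mathcal M\to B$ is therefore proper. By properness of Simpson's space, we may shrink further so that $\mathcal M$ contains all stable sheaves with polynomial $\chi$ on all fibres over $B_H$.

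**A global family.** Universal sheaves $\mathcal U_i$ exist locally on $\mathcal M$, and their transition maps are unique up to scalars. The spaces $\mathbb P(\mathcal U_i)$ thus glue to a space that is proper and surjective over $\mathcal M$. Over it, the pullbacks of the $\mathcal U_i$ twisted by $\mathcal O_{\mathbb P(\mathcal U_i)}(-1)$ glue to a flat family, since the scalar ambiguities cancel. Take the reduction of this space, and the disjoint union over $\chi\in\Pi$. This defines $(S,\mathcal F)$ over a neighbourhood $B_1$ of $0$.

**Every atom occurs.** Let $b\in\Sigma$ be close enough to $0$ for Lemma 5 to apply with $B_1$. Let $A$ be an atom of the given type on $X_b$, and take $\mathcal A$ from Proposition 7. By semicontinuity [BPS], the set
$$\{(s,\lambda)\in S\times_{B_1}\mathbb D:\operatorname{Hom}(F_s,\mathcal A_\lambda)\ne0\}$$
is closed analytic. By properness, so is its image in $\mathbb D$.

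The sheaf $\mathcal A_{b_0}$ lies in one of the open sets $\mathcal M$. Hence so does $\mathcal A_\lambda$ for $\lambda$ near $b_0$. The image thus contains a neighbourhood of $b_0$, and so equals $\mathbb D$.

At $\lambda=b$ we obtain a nonzero map $F_s\to\mathcal A_b\subset A$. Its cokernel has dimension less than $d$, because $A$ is irreducible. So does its kernel, because $r(F_s)=r(A)$. By §4, $F_s^{DD}\cong A$. ∎

**Proposition 9.** *The atoms of each type $(d,r,e)$ form a parametrized sort.*

*Proof.* Fix $d$ and induct on $r$. By Lemmas 8 and 3(a), there is a family $\mathcal G$ on a chart $U$ whose fibres are the sheaves $F_s^{DD}$. We may take it flat over $U^\circ$. Its Chern character is then locally constant, so the locus with invariants $(r,e)$ is constructible. Restrict to this locus. Over $\Sigma$, the fibres are now pure $S_2$ sheaves with these invariants, and they include all atoms of the given type. It remains to remove the fibres that are not irreducible.

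Let $G$ be such a fibre. It has a filtration with irreducible factors $G_1,\dots,G_k$, where $2\le k\le r$ and $G_k$ is a quotient of $G$. The atoms $A_i=G_i^{DD}$ satisfy
$$\sum_i r(A_i)=r,\qquad\sum_i e(A_i)\ge e.$$
By Proposition 7(a), there is an upper bound $e_{\max}\ge0$ for $e(A)$ among $d$-dimensional atoms with $r(A)\le r$. Hence $r(A_k)<r$ and $e(A_k)\ge e-re_{\max}$. By Proposition 7(a) again, these inequalities define a finite list of types.

Thus every fibre that is not irreducible has a nonzero map to an atom with type in this list. Conversely, such a map has $d$-dimensional image and nonzero kernel, so its source is not irreducible.

By induction, the types in the list are parametrized. By Lemma 3(a), (b) and Chevalley–Remmert, the locus admitting a nonzero map to a member of their families is constructible. Cover its complement by a chart. This chart parametrizes exactly the atoms of type $(d,r,e)$. ∎

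## 7. Proof of Theorem 1

The sets $\Sigma_X$ and $\Sigma_{X'}$ of §3 are thick. Start with the sorts of atoms of each type, and the sorts $\{\mathcal O/\mathfrak m_x^k\}_x$ for $k\ge1$. The former are parametrized by Proposition 9. The latter are parametrized by infinitesimal neighbourhoods of the diagonal in $\mathcal X\times_B\mathcal X$.

From any two sorts, form four new ones: their direct sums, the kernels of morphisms between their members, the cokernels, and the extensions allowed in Lemma 6. Lemma 3, applied over the fibre product of the two parameter spaces, shows that these operations preserve parametrized sorts.

Iterating finitely many times in all possible ways gives countably many parametrized sorts. By Lemma 6, they contain every coherent sheaf on $X$ and on $X'$. Theorem 4 now gives the required equivalence. ∎
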